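\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}
\newtheorem*{Defi}{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\mathrm{d}}
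\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Multiplicity-free actions and Lagrangian splittings]{A short proof of the classification of faithful multiplicity-free Hamiltonian actions, via Lagrangian splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mol's classification of the faithful multiplicity-free Hamiltonian actions of a regular proper symplectic groupoid. It says that the momentum image is a Delzant subspace, that a Delzant subspace occurs exactly when its Lagrangian Dixmier--Douady class vanishes, and that the actions with this image then form a torsor over a degree one orbifold cohomology group. After pulling the groupoid back to a disjoint union of small transversals, such an action takes place on a standard toric manifold, and it is determined by the subgroupoid that preserves the positive real part. This subgroupoid is a Lagrangian complement to the isotropy tori, and every such complement occurs. The classification thus becomes that of the splittings of an abelian extension. Restricting the splitting to the isotropy groups gives the ext-invariant, and with it Mol's two further structure theorems.
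\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The subject of this paper is Mol's classification \cite{Mol} of faithful multiplicity-free Hamiltonian actions of regular proper symplectic groupoids. We prove it again, in the same generality, by a shorter route. Theorems \ref{T1}--\ref{T6} below are those of \cite{Mol}, with the same numbers. The classification proper consists of Theorems \ref{T2}, \ref{T3} and \ref{T4}.

Let $(\G,\Omega)\rightrightarrows M$ be a symplectic groupoid, acting on a symplectic manifold along a map $J:(S,\omega)\to M$. The multiplicativity of $\Omega$, and the condition that the action be \textbf{Hamiltonian} \cite{MW}, say respectively that:
\begin{equation}\label{mult}
(gh)^*\Omega=g^*\Omega+h^*\Omega,\qquad (g\cdot p)^*\omega=g^*\Omega+p^*\omega,
\end{equation}
for all smooth families of arrows $g,h$ and of points $p$ for which the products are defined.

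The simplest case is that of a symplectic torus bundle $(\sT,\Omega)$, whose base is an integral affine manifold. A Hamiltonian $(\sT,\Omega)$-space is called \textbf{faithful toric} if the action is free on a dense set and $J$ induces a topological embedding $S/\sT\to M$. A Delzant subspace of $M$ is a subset that looks like $[0,\infty[^k\times\R^{n-k}$ in integral affine coordinates around each of its points (Definition \ref{delzdef}).

\begin{Thm}[Classification of faithful toric spaces]\label{T1}
Faithful toric $(\sT,\Omega)$-spaces have Delzant subspaces as momentum images. For each Delzant subspace $\Delta$, the Lagrangian Chern class is a canonical bijection from the set of isomorphism classes of those with image $\Delta$ onto $H^1(\Delta,\sL)$, where $\sL$ is the sheaf of Lagrangian sections of $\sT\vert_\Delta$.
\end{Thm}

\begin{Ex}
For $\sT=\T^n\times\R^n$ and $\Delta$ a Delzant polytope the group $H^1(\Delta,\sL)$ is zero, and one obtains Delzant's theorem \cite{De}. For $\Delta=M$ one obtains Duistermaat's classification of proper Lagrangian fibrations \cite{Du}.
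\end{Ex}

From now on, $(\G,\Omega)\rightrightarrows M$ is any proper symplectic groupoid whose orbits have constant codimension $n$. The identity components of its isotropy groups form a torus bundle $\sT$, and there is an extension:
\begin{equation}\label{ext}
1\to\sT\to\G\to\B\to 1,
\end{equation}
in which $\B$ presents the orbit space $\underline M$ as an integral affine orbifold \cite{CFM}.

\begin{Defi}[\cite{Mol}]
A Hamiltonian $(\G,\Omega)$-space $J:(S,\omega)\to M$ is \textbf{faithful multiplicity-free} if:
\begin{itemize}
\item[i)] the points at which $\sT$ acts freely are dense in $S$,
\item[ii)] each non-empty fiber of $J$ is a single $\sT$-orbit,
\item[iii)] the map of orbit spaces $\underline J:\underline S\to\underline M$ is a homeomorphism onto its image.
\end{itemize}
\end{Defi}

\begin{Thm}\label{T2}
If $J:(S,\omega)\to M$ is faithful multiplicity-free, then $\underline J(\underline S)$ is a Delzant subspace of $\underline M$.
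\end{Thm}

Fix a Delzant subspace $\underline\Delta\subset\underline M$, with pre-image $\Delta\subset M$. Write $\sM(\Delta)$ for the set of isomorphism classes of faithful multiplicity-free $(\G,\Omega)$-spaces with $J(S)=\Delta$, and $\sL$ for the $\B\vert_\Delta$-sheaf of isotropic sections of $\sT\vert_\Delta$.

\begin{Thm}[First structure theorem]\label{T3}
If $\sM(\Delta)\neq\emptyset$, then $H^1(\B\vert_\Delta,\sL)$ acts freely and transitively on $\sM(\Delta)$. The action depends on no choices, and for each symplectic Morita equivalence $P$ it satisfies:
\[
P_*(c\cdot[S])=\underline P_*(c)\cdot P_*[S].
\]
\end{Thm}

\begin{Thm}[Splitting theorem]\label{T4}
These three conditions are equivalent.
\begin{itemize}
\item[a)] $\sM(\Delta)\neq\emptyset$.
\item[b)] There is a Morita equivalence of pre-symplectic groupoids with corners between $(\G,\Omega)\vert_\Delta$ and $(\B\ltimes\sT,\pr_{\sT}^*\Omega)\vert_\Delta$.
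\item[c)] The Lagrangian Dixmier--Douady class $\mathrm c_2(\G,\Omega,\underline\Delta)\in H^2(\B\vert_\Delta,\sL)$ is zero.
\end{itemize}
\end{Thm}

For source-connected $\G$ and $\Delta=M$, this class and its role as an obstruction are due to Crainic, Fernandes and Mart\'inez Torres \cite{CFM}.

The last two theorems involve the \textbf{ext-invariant} $e(S)$. It assigns to each $x\in\Delta$ a splitting of the map of isotropy groups $\G_x\to\B_x$, up to conjugation by $\sT_x$ (Subsection \ref{extsec}). Let $\underline\sL$ be the sheaf on $\underline\Delta$ of invariant sections of $\sL$.

\begin{Thm}[Second structure theorem]\label{T5}
Each non-empty fiber of the map $e$ on $\sM(\Delta)$ is a torsor over $H^1(\underline\Delta,\underline\sL)$, naturally with respect to Morita equivalences.
\end{Thm}

\begin{Thm}[Third structure theorem]\label{T6}
If $\sM(\Delta)\neq\emptyset$, then the image of $e$ is a torsor over $H^1(\B\vert_\Delta,\sL)/H^1(\underline\Delta,\underline\sL)$, naturally with respect to Morita equivalences.
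\end{Thm}

Our proofs come from a non-linear version of the following observation of Mol \cite[\S1.1.4]{Mol}.

\begin{Ex}\label{linex}
Suppose that a compact group $K$ acts linearly and symplectically on $\C^n$, and that its identity component is $\T^n$ with the standard action. Then $K$ acts by monomial matrices. The elements that act by permutation matrices, which are those that preserve the positive orthant, form a complement to $\T^n$ in $K$.
\end{Ex}

In general, we pull everything back to a disjoint union of small transversals, which we call an atlas. By Xu's theorem on Morita equivalences, no information is lost. Over the atlas, $S$ becomes a disjoint union of standard toric models. The arrows that preserve their positive real parts give a Lagrangian splitting of the pull-back of \eqref{ext}, and Proposition \ref{key} shows that this is a bijection:
\[
\left\{\begin{gathered}\text{Hamiltonian actions on the standard}\\ \text{model that extend the torus action}\end{gathered}\right\}
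\longleftrightarrow
\left\{\begin{gathered}\text{Lagrangian splittings of}\\ \text{\eqref{ext} over the atlas}\end{gathered}\right\}.
\]
The rest goes as for extensions of groups. Two splittings differ by a $1$-cocycle, a splitting is an isomorphism with the semi-direct product, and a $2$-cocycle obstructs its existence. The ext-invariant is the restriction of the splitting to the isotropy groups.

\begin{Rem}
No result proved in \cite{Mol} is used. Apart from general facts on groupoids and their sheaves, which we state where they are needed, the inputs are Xu's theorem (Theorem \ref{xu}), the local normal form for toric manifolds (Theorem \ref{nf}) and Whitney's theorem on even functions. All three are inputs of \cite{Mol} as well.

The proof in \cite{Mol} first classifies toric spaces, and it glues by hand a canonical toric space, the twist of a space by a cocycle, and a Morita bibundle (\S\S2.1.2, 2.2, 3.2.2 and 3.3.5 there). Proposition \ref{key} takes the place of these constructions: the only global spaces that we build are associated bundles. We do not need Xu's theorem with corners, and independence of choices follows by taking disjoint unions of atlases. For Theorems \ref{T5} and \ref{T6} we need neither the normal form for Hamiltonian groupoid actions, nor the classification of the representations in Example \ref{linex}.
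\end{Rem}

\begin{Rem}
Several ingredients are known. Lemma \ref{model}a is the local computation behind \cite[\S2.2]{Mol}. Lemma \ref{model}b is Delzant's \cite[Lemma 2.6]{De}, in the form used in \cite[\S2.1.1]{Mol}. The two directions of Proposition \ref{key} have precursors in \cite[\S\S3.2.1 and 3.3.2]{Mol}, where an action is shown to yield multiplicative Lagrangian lifts and the semi-direct product is shown to act. What we add is the bijection over an atlas, and the derivation of all six theorems from it.

The idea of trading a toric manifold for an object without singular fibers appears in the work of Karshon and Lerman \cite{KL}, who attribute it to Meinrenken in the compact case; see \cite{FM} for a version for torus bundles. Knop \cite{Kn} treats uniqueness and existence of multiplicity-free spaces through $H^1$ and $H^2$ of their sheaf of automorphisms. Computing groupoid cohomology on pull-backs to covers is standard (see e.g.\ \cite{Tu}).
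\end{Rem}

\textbf{\underline{Brief outline:}} Part 1 sets up atlases and the standard model, and proves Theorem \ref{T2}. Part 2 establishes the bijection above. Theorems \ref{T3}, \ref{T1} and \ref{T4} are deduced from it in Part 3, and Theorems \ref{T5} and \ref{T6} in Part 4.\medskip

\textbf{\underline{Conventions:}} Manifolds, including spaces of arrows, are Hausdorff and second countable. We write $\T^n=\R^n/\Z^n$ and $\R^n_k=[0,\infty[^k\times\R^{n-k}$. A map on an open subset of $\R^n_k$ is smooth if it extends smoothly around each point. Source and target maps are called $s$ and $t$, and orbit spaces are underlined.

\section{Delzant subspaces and the standard model}
In this part we show that a faithful multiplicity-free space is standard over small transversals, as far as the torus action is concerned. Theorem \ref{T2} follows from this.

\subsection{Background on transversals and Morita equivalences}\label{backsec}
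A \textbf{transversal} is a smooth map $\iota:X\to M$ from an $n$-manifold that is transverse to the orbits. It need not be injective. Let $\G_X$ be the groupoid over $X$ whose arrows $x\to y$ are the arrows $\iota(x)\to\iota(y)$ of $\G$. Define $\B_X$ likewise, and put $\sT_X=\iota^*\sT$. The following facts from \cite{CFM} and \cite[\S2]{Moe} describe the integral affine orbifold structure.
\begin{itemize}
\item With the pull-back of $\Omega$, still written $\Omega$, the groupoid $\G_X$ is proper and symplectic. It is a principal $\sT_X$-bundle over the proper \'etale groupoid $\B_X$. So each arrow $\gamma$ of $\B_X$ defines a germ of diffeomorphism $f_\gamma=t\circ s^{-1}$ of $X$.
\item The form $\Omega$ identifies $T^*X$ with the bundle of Lie algebras of $\sT_X$, and $(\exp\beta)^*\Omega=\dd\beta$ for every $1$-form $\beta$. The kernel of $\exp$ is locally spanned over $\Z$ by the differentials of a coordinate system. Such coordinates are called \textbf{integral affine}.
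\item Under $\exp$, conjugation by $\gamma$ is the cotangent lift of $f_\gamma$. So, in integral affine coordinates, $f_\gamma(x)=Ax+v$ with $A\in\GL_n(\Z)$.
\end{itemize}

A \textbf{Morita equivalence} between $(\G_1,\Omega_1)\rightrightarrows M_1$ and $(\G_2,\Omega_2)\rightrightarrows M_2$ is a principal bibundle $M_1\xleftarrow{\alpha_1}P\xrightarrow{\alpha_2}M_2$ with a closed $2$-form $\omega_P$ such that, for smooth families:
\begin{equation}\label{bimult}
(g\cdot\xi\cdot h)^*\omega_P=g^*\Omega_1+\xi^*\omega_P+h^*\Omega_2.
\end{equation}
It is called symplectic if all three forms are. The definition also applies to pre-symplectic groupoids with corners. In either case, principal means that the $\alpha_i$ are surjective and locally of the form $V\times\R^d\to V$, and that each groupoid acts freely and transitively on the fibers of the opposite map, with smooth division.

\begin{thm}[Xu \cite{Xu}]\label{xu}
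A symplectic Morita equivalence induces an equivalence between the categories of Hamiltonian spaces. It sends $(S,\omega)$ to $P_*S=(P\times_{M_1}S)/\G_1$, with the form induced by $\omega-\omega_P$ and the action $h\cdot[\xi,p]=[\xi\cdot h^{-1},p]$.
\end{thm}

This equivalence preserves and reflects conditions i)--iii). Indeed, $P$ induces homeomorphisms $\underline S\cong\underline{P_*S}$ and $\underline M_1\cong\underline M_2$ that intertwine the momentum maps, which settles iii). Each $\xi\in P$ identifies the fibers over $\alpha_1(\xi)$ and $\alpha_2(\xi)$ together with their torus actions. This settles ii), and also i), because orbit projections are open and so density of an invariant set can be tested in the orbit space.

For a transversal $X$, the bibundle $\{(g,x)\mid s(g)=\iota(x)\}$, with the pull-back of $\Omega$, is a symplectic Morita equivalence between $\G\vert_{\widehat X}$ and $\G_X$. Here $\widehat X$ is the saturation of $\iota(X)$, which is open. The map $(x,p)\mapsto[(1_{\iota(x)},x),p]$ identifies $S_X:=X\times_MS$ with the image of $J^{-1}(\widehat X)$ under Xu's functor. Hence:

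\begin{cor}\label{restr}
The functor $S\mapsto S_X$ takes faithful multiplicity-free $\G$-spaces to faithful multiplicity-free $\G_X$-spaces. On those with $J(S)\subset\widehat X$, it is an equivalence of categories.
\end{cor}

\subsection{Delzant subspaces and their atlases}
A \textbf{chart} centered at $m\in M$ is a transversal $\iota:U\to M$ with $\iota(0)=m$, defined on an open ball around $0\in\R^n$, for which the standard coordinates are integral affine. Then $\sT_U=\T^n\times U$, with the form $\sum_j\dd\theta_j\wedge\dd x_j$. So Hamiltonian $\sT_U$-spaces are Hamiltonian $\T^n$-spaces with momentum map into $U$.

\begin{defi}\label{delzdef}
Let $\Delta\subset M$ be invariant. A chart is \textbf{adapted} if $\iota^{-1}(\Delta)=U\cap\R^n_k$ for some $k$. We call $\underline\Delta$ a \textbf{Delzant subspace} if each point of $\Delta$ is the center of an adapted chart. An \textbf{atlas} for $\Delta$ is a countable disjoint union $X$ of adapted charts that meets every orbit in $\Delta$.
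\end{defi}

This is the notion of Delzant subspace of \cite[\S1.2.4]{Mol}, written in coordinates. Since the germs $f_\gamma$ are integral affine and preserve $\Delta$, adapted charts can be found inside any given transversal.

Suppose that we have finitely many conditions, each of which holds for any adapted chart once its ball is small enough. Saturations of charts are open and $\Delta$ is second countable, so there is an atlas whose charts satisfy all of them. We refer to this as a \textbf{fine enough} atlas. Note also that the disjoint union of two atlases is an atlas.

\subsection{The standard model}
Let $Z_k=\C^k\times(\T^1\times\R)^{n-k}$. For $\theta\in\T^n$ and $x\in\R^n_k$, write $[\theta,x]$ for the point with components $z_j=\sqrt{x_j}\,e^{2\pi i\theta_j}$ for $j\leq k$ and $(\theta_j,x_j)$ for $j>k$. The form $\sum_j\dd\theta_j\wedge\dd x_j$ extends to a symplectic form $\omega$ on $Z_k$. Translation in $\theta$ is a Hamiltonian $\T^n$-action, with proper momentum map $\mu[\theta,x]=x$. The \textbf{positive section}:
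\[
\eps:\R^n_k\to Z_k,\qquad \eps(x)=[0,x],
\]
is continuous and meets each orbit once. Over the interior of $\R^n_k$ the action is free, $\eps$ is smooth and $\eps^*\omega=0$.

\begin{lemma}\label{model}
Let $V\subset\R^n_k$ be open.
\begin{itemize}
\item[a)] If $f(x)=Ax+v$, with $A\in\GL_n(\Z)$, maps $V$ onto an open $V'\subset\R^n_l$, then $\widehat f[\theta,x]:=[A^{-\top}\theta,f(x)]$ defines a symplectomorphism $\mu^{-1}(V)\to\mu^{-1}(V')$.
\item[b)] Every smooth equivariant map $\psi:\mu^{-1}(V)\to\mu^{-1}(V)$ with $\mu\circ\psi=\mu$ is of the form $\psi(z)=a(\mu(z))\cdot z$ for a smooth map $a:V\to\T^n$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Fix $x\in V$. The map $f$ matches the facets through $x$ with those through $f(x)$. As $A$ preserves the lattice, it also matches their primitive defining functions, which are coordinates. Renumber the coordinates on both sides so that these are the first $r$, and $f_j=x_j$ for $j\leq r$. Then $A=\left(\begin{smallmatrix}I&0\\ \ast&\ast\end{smallmatrix}\right)$, so $A^{-\top}=(a_{jm})=\left(\begin{smallmatrix}I&\ast\\ 0&\ast\end{smallmatrix}\right)$. Near the fibers over $x$ and $f(x)$ we have the smooth coordinates $z_j$ ($j\leq r$) and $\theta_j,x_j$ ($j>r$), in which $\widehat f$ reads:
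\begin{equation}\label{monomial}
\begin{aligned}
z_j'&=z_j\exp\Big(2\pi i\sum_{m>r}a_{jm}\theta_m\Big) &&(j\leq r),\\
\theta_j'&=\sum_{m>r}a_{jm}\theta_m,\quad x_j'=f_j(|z_1|^2,\dots,|z_r|^2,x_{r+1},\dots,x_n) &&(j>r).
\end{aligned}
\end{equation}
So $\widehat f$ is well-defined and smooth, and so is its inverse. It preserves $\omega$ over the interior, hence everywhere.

b) Let $R\subset\R^n$ be the pre-image of $V$ under $u\mapsto(u_1^2,\dots,u_k^2,u_{k+1},\dots,u_n)$. Embed it in $Z_k$ by $z_j=u_j$ for $j\leq k$ and $(\theta_j,x_j)=(0,u_j)$ for $j>k$. Put $w_j=z_j$ for $j\leq k$ and $w_j=e^{2\pi i\theta_j}$ for $j>k$. The sign changes of $u_1,\dots,u_k$ are realized by elements of $\T^n$, so $w_j\circ\psi$ transforms under them as $w_j$ does. In particular it is odd in $u_j$ if $j\leq k$. Hence each quotient $(w_j\circ\psi)/w_j$ extends to a smooth function on $R$ that is even in each of $u_1,\dots,u_k$. It has modulus one, since $\mu\circ\psi=\mu$. By Whitney's theorem \cite{Wh,Sch}, a smooth function that is even in these variables is a smooth function of $(u_1^2,\dots,u_k^2,u_{k+1},\dots,u_n)$. So the quotients are the components of a smooth map $a:V\to\T^n$ with $\psi(\eps(x))=a(x)\cdot\eps(x)$. The claim follows by equivariance.
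\end{proof}

\subsection{The momentum image}
We use the toric case of the normal form of Marle and Guillemin--Sternberg.

\begin{thm}[{\cite{De}, \cite[Appendix B]{KL}}]\label{nf}
Let $\T^n$ act on a symplectic $2n$-manifold, freely on a dense set and with momentum map $J$, and let $J(p)=0$. After changing the action and $J$ by an automorphism of $\T^n$, an invariant neighbourhood of $p$ is isomorphic, as a Hamiltonian $\T^n$-space, to an invariant neighbourhood of $\mu^{-1}(0)$ in some $Z_k$.
\end{thm}

\begin{prop}\label{local}
Let $S$ be faithful multiplicity-free, and let $U$ be a chart centered at a point of $J(S)$. After changing coordinates by an element of $\GL_n(\Z)$ and shrinking $U$, the Hamiltonian $\T^n$-space $S_U$ is isomorphic to $\mu^{-1}(U)\subset Z_k$ for some $k$. If $U$ is adapted to $J(S)$, then shrinking suffices.
\end{prop}
\begin{proof}
The $\G_U$-space $J:S_U\to U$ is faithful multiplicity-free by Corollary \ref{restr}. Where the torus acts freely, $J$ is a submersion with $n$-dimensional fiber, so $\dim S_U=2n$. Thus Theorem \ref{nf} applies around the orbit $J^{-1}(0)$. As $\mu$ is proper, it remains to see that each neighbourhood of $J^{-1}(0)$ contains the pre-image of a ball.

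So let $J(p_i)\to0$ and pick $p\in J^{-1}(0)$. By iii), $[p_i]\to[p]$ in the orbit space. The orbit projection is open, so there are $g_i\in\G_U$ with $g_i\cdot p_i\to p$. The sources and targets of the $g_i$ tend to $0$, so by properness a subsequence converges to some $g$. Along it, $p_i\to g^{-1}\cdot p\in J^{-1}(0)$, which proves the claim.

If $U$ is adapted, then the change of coordinates preserves $\R^n_k$, and it can be undone by Lemma \ref{model}a.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The chart given by Proposition \ref{local} satisfies $\iota^{-1}(J(S))=U\cap\R^n_k$.
\end{proof}

\section{Hamiltonian actions as Lagrangian splittings}
This part contains the main step. Fix a Delzant subspace $\underline\Delta$ and an atlas $X=\bigsqcup_iU_i$. Put $\Delta_X=\iota^{-1}(\Delta)$, and let:
\[
1\to\TT\to\GG\to\BB\to1
\]
be the restriction of $\sT_X\to\G_X\to\B_X$ to $\Delta_X$. Let $Z_X=\bigsqcup_i\mu^{-1}(U_i)$ be the union of the standard models of the charts. It is a Hamiltonian $\sT_X$-space, with positive section $\eps:\Delta_X\to Z_X$. For $\gamma:x\to y$ in $\BB$ and $\lambda\in\TT_x$, put:
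\begin{equation}\label{Bact}
\gamma\cdot(\lambda\cdot\eps(x))=(\gamma\lambda\gamma^{-1})\cdot\eps(y).
\end{equation}
For arrows near $\gamma$ this is the map $\widehat f_\gamma$ of Lemma \ref{model}a. So \eqref{Bact} is a smooth action of $\BB$ on $Z_X$, and $(\gamma\cdot z)^*\omega=z^*\omega$ for smooth families.

\begin{defi}
A \textbf{Lagrangian splitting} over $X$ is a smooth groupoid morphism $\sigma:\BB\to\GG$ that is a section of $\GG\to\BB$ and satisfies $\sigma^*\Omega=0$.
\end{defi}

\begin{prop}\label{key}
The condition:
\begin{equation}\label{keyeq}
\sigma(\gamma)\cdot\eps(x)=\eps(y)\qquad\text{for all }\gamma:x\to y\text{ in }\BB
\end{equation}
defines a bijection between the Lagrangian splittings over $X$ and the Hamiltonian $\G_X$-actions on $Z_X$ that extend the $\sT_X$-action. All of these actions are faithful multiplicity-free.
\end{prop}
\begin{proof}
Let $\sigma$ be given. Each $g\in\GG$ factors uniquely and smoothly as $\sigma(\gamma)\lambda$ with $\lambda\in\TT$, and \eqref{keyeq} forces $g\cdot z=\gamma\cdot(\lambda\cdot z)$. By \eqref{Bact}, this formula defines a smooth action. It is Hamiltonian, since by \eqref{mult}:
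\[
(g\cdot z)^*\omega=(\lambda\cdot z)^*\omega=\lambda^*\Omega+z^*\omega=g^*\Omega+z^*\omega.
\]
Conditions i) and ii) hold for $Z_X$. Condition iii) holds because $\eps$ induces a continuous inverse of $\underline\mu$ on its image.

Conversely, let an action be given. Parametrize a small open subset of $\BB$ by its source, as $x\mapsto\gamma(x)$, and choose a smooth lift $x\mapsto g(x)$ to $\GG$. The map:
\[
z\mapsto\gamma(\mu(z))^{-1}\cdot\big(g(\mu(z))\cdot z\big)
\]
is smooth and $\TT$-equivariant, and it preserves $\mu$. By Lemma \ref{model}b it is the action of a smooth section $a$ of $\TT$. So $\sigma(\gamma(x)):=g(x)a(x)^{-1}$ is a smooth local lift that satisfies \eqref{keyeq}.

Over the interior of $\Delta_X$ the tori act freely, so there each $\gamma$ has only one lift that satisfies \eqref{keyeq}. Hence, over the interior, the local lifts agree on overlaps and are multiplicative. They also satisfy $\sigma^*\Omega=0$ there, by \eqref{mult}, \eqref{keyeq} and $\eps^*\omega=0$. The interior is invariant and dense and $\BB$ is \'etale, so these three properties hold everywhere by continuity. For the same reason $\sigma$ is unique.
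\end{proof}

A \textbf{trivialization} of $S$ over $X$ is an isomorphism of Hamiltonian $\sT_X$-spaces $S_X\cong Z_X$. Proposition \ref{local}, Proposition \ref{key} and Corollary \ref{restr} now give:

\begin{cor}\label{dict}
Each $[S]\in\sM(\Delta)$ has a trivialization over a fine enough atlas, and a trivialization determines a Lagrangian splitting. Every Lagrangian splitting, over any atlas, arises in this way from a unique class $[S_\sigma]\in\sM(\Delta)$.
\end{cor}

\section{Proofs of the first structure theorem and the splitting theorem}
We first recall how degree one classes are represented by cocycles over an atlas. Theorem \ref{T3} then follows by comparing two splittings, and Theorem \ref{T4} by asking when one exists.

\subsection{Background on equivariant torsors}
An isotropic section of $\sT\vert_\Delta$ is locally $\exp\beta$, for a closed $1$-form $\beta$ that vanishes along the orbits. So germs of such sections correspond to their restrictions to a transversal, and over an atlas $\sL$ becomes the sheaf of Lagrangian sections of $\TT$, with $\BB$ acting by conjugation. The groups $H^\bullet(\B\vert_\Delta,\sL)$ are the derived functors of invariant global sections. We use two standard facts.
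\begin{itemize}
\item The formula for $P_*$ in Theorem \ref{xu} also gives an equivalence between the categories of equivariant sheaves \cite{MM2}. This only uses local sections of $P$, so corners play no role. In particular, pull-back to an atlas is an equivalence from $\B\vert_\Delta$-sheaves to $\BB$-sheaves.
\item $H^1(\B\vert_\Delta,\sL)$ is the group of isomorphism classes of equivariant $\sL$-torsors \cite{Gi}.
\end{itemize}

A \textbf{cocycle} over $X$ is a smooth map $\tau:\BB\to\TT$ such that:
\[
\tau(\gamma)\in\TT_{s(\gamma)},\qquad\tau^*\Omega=0,\qquad\tau(\gamma_1\gamma_2)=\big(\gamma_2^{-1}\tau(\gamma_1)\gamma_2\big)\,\tau(\gamma_2).
\]
As $\BB$ is \'etale, a cocycle is the same as an equivariant torsor with a section $q$ over $\Delta_X$, the two being related by $q(y)\cdot\gamma=\tau(\gamma)\,q(x)$ for $\gamma:x\to y$. So $\tau$ has a class $[\tau]\in H^1(\B\vert_\Delta,\sL)$. This class is additive in $\tau$, and unchanged if $\tau$ is restricted to a sub-atlas. Torsors have local sections, so every class is of this form over a fine enough atlas. Finally, $[\tau]=0$ if and only if some section $aq$ is invariant, that is, if and only if $\TT$ has a Lagrangian section $a$ with:
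\begin{equation}\label{cobound}
a(x)=\big(\gamma^{-1}a(y)\gamma\big)\,\tau(\gamma)\qquad\text{for all }\gamma:x\to y.
\end{equation}

If $\sigma$ is a Lagrangian splitting, then by \eqref{mult} the others are exactly the maps $\sigma'=\sigma\tau^{-1}$ with $\tau$ a cocycle, where products and inverses are taken pointwise. In these terms \eqref{cobound} reads:
\begin{equation}\label{conj}
\sigma'(\gamma)\,a(x)=a(y)\,\sigma(\gamma).
\end{equation}

\subsection{Proof of the first structure theorem}
\begin{proof}[Proof of Theorem \ref{T3}: the torsor structure]
Given $[S],[S']\in\sM(\Delta)$, trivialize both over one atlas, with splittings $\sigma$ and $\sigma'$, and put:
\[
\delta(S',S)=[(\sigma')^{-1}\sigma]\in H^1(\B\vert_\Delta,\sL).
\]
Two choices of atlas and trivializations are both restrictions of their disjoint union. So $\delta(S',S)$ depends only on $[S]$ and $[S']$. Trivializing three spaces over one atlas shows that $\delta(S'',S)=\delta(S'',S')+\delta(S',S)$.

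Suppose that $\delta(S',S)=0$, and let $a$ be as in \eqref{conj}. The map $\psi(z)=a(\mu(z))\cdot z$ is a $\TT$-equivariant symplectomorphism of $Z_X$, by \eqref{mult}. For the action defined by $\sigma$ we have:
\[
\psi(\gamma\cdot z)=a(y)\sigma(\gamma)\cdot z=\sigma'(\gamma)\cdot\psi(z).
\]
Since $\sigma'(\gamma)$ acts on $S'_X$ as $\gamma$, this says that $\psi:S'_X\to S_X$ is $\G_X$-equivariant. So $[S']=[S]$ by Corollary \ref{restr}.

Given $[S]$ and a class $c$, take an atlas over which $S$ is trivialized, with splitting $\sigma$, and over which $c=[\tau]$. Then $\delta(S_{\sigma\tau^{-1}},S)=c$. So there is exactly one $[S']$ with $\delta(S',S)=c$, and $c\cdot[S]:=[S']$ is a free and transitive action.
\end{proof}

Over the atlas, $c\cdot[S]$ is $S_X$ with the action $(g,p)\mapsto g\tau([g])\cdot p$. This is the twisting formula of \cite[\S3.2.2]{Mol}.

\begin{proof}[Proof of Theorem \ref{T1}]
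If $\G=\sT$, then $\B$ is the unit groupoid and $H^1(\B\vert_\Delta,\sL)=H^1(\Delta,\sL)$. The units of $\sT$ give a Lagrangian splitting over every atlas. These are compatible with disjoint unions, so they define a single class $[S_\Delta]\in\sM(\Delta)$. The Lagrangian Chern class of $S$ is $\delta(S,S_\Delta)$. Now apply Theorem \ref{T2} and the above.
\end{proof}

For naturality, and for the splitting theorem, we turn Morita equivalences into morphisms.

\begin{lemma}\label{lift}
Let $P$ be a Morita equivalence from $(\G,\Omega)$ to $(\sH,\Omega_{\sH})$. Over a fine enough atlas, $\iota$ has a smooth lift $\zeta:X\to P$ with $\zeta^*\omega_P=0$. The equation:
\[
g\cdot\zeta(x)=\zeta(y)\cdot\Phi(g),\qquad g:x\to y,
\]
defines a smooth morphism $\Phi:\G_X\to\sH$ that is fully faithful and satisfies $\Phi^*\Omega_{\sH}=\Omega$. For a Morita equivalence with corners from $(\G,\Omega)\vert_\Delta$, the same holds with $\Delta_X$ and $\GG$ in place of $X$ and $\G_X$.
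\end{lemma}
\begin{proof}
Over a small chart, take any smooth lift $\zeta_0$. By the Poincar\'e lemma, whose radial proof also works on $U\cap\R^n_k$, we have $\zeta_0^*\omega_P=\dd\beta$. Then $\zeta=\exp(-\beta)\cdot\zeta_0$ satisfies $\zeta^*\omega_P=0$, by \eqref{bimult}. The claims on $\Phi$ follow from principality and \eqref{bimult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}: naturality]
Let $P$ be a symplectic Morita equivalence from $\G_1$ to $\G_2$ that relates $\underline\Delta_1$ to $\underline\Delta_2$. The map $\underline P_*$ is defined by the functor $P_*$ on sheaves, together with the isomorphism $P_*\sL_1\cong\sL_2$ that matches $\exp\beta_1$ with $\exp\beta_2$ when $\alpha_1^*\beta_1=\alpha_2^*\beta_2$.

Take an atlas $X$ for $\Delta_1$ over which $S$ and $S'$ are trivialized and Lemma \ref{lift} applies. The orbits of $\G_1$ and $\G_2$ have the same pre-images in $P$, so $\alpha_2\circ\zeta$ is a transversal for $\G_2$. The morphism $\Phi$ is then an isomorphism of symplectic groupoids $(\G_1)_X\to(\G_2)_X$ over the identity of $X$. In particular it commutes with $\exp$. So $\alpha_2\circ\zeta$ is an atlas for $\Delta_2$, and over $X$ the identification of $\sL_1$ with $\sL_2$ is given by $\Phi$.

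The map $(x,p)\mapsto(x,[\zeta(x),p])$ is a $\Phi$-equivariant diffeomorphism $S_X\to(P_*S)_X$, and it is symplectic because $\zeta^*\omega_P=0$. The same formula identifies any equivariant torsor $Q$ with $P_*Q$ over $X$. So $\Phi$ carries the splittings of $S$ and $S'$ to those of $P_*S$ and $P_*S'$, and a cocycle for $c$ to one for $\underline P_*(c)$. Hence $\delta(P_*S',P_*S)=\underline P_*\delta(S',S)$.
\end{proof}

\subsection{Proof of the splitting theorem}
By Corollary \ref{dict}, condition a) of Theorem \ref{T4} is equivalent to:
\begin{itemize}
\item[d)] There is a Lagrangian splitting over some atlas for $\Delta$.
\end{itemize}
We compare this with b) and with c).

\subsubsection{The semi-direct product}
Write $\sH=\B\ltimes\sT$ and $\Omega_{\sH}=\pr_{\sT}^*\Omega$. The arrows of $\sH$ are the pairs $(\gamma,\lambda)$ with $\lambda\in\sT_{s(\gamma)}$, multiplied as formal products $\gamma\lambda$.

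\begin{proof}[Proof of Theorem \ref{T4}: from b) to d)]
Take $\zeta$ and $\Phi:\GG\to\sH$ as in Lemma \ref{lift}. Being fully faithful, $\Phi$ restricts to isomorphisms of isotropy groups, hence of their identity components. So it descends to a smooth and fully faithful morphism $\varphi:\BB\to\B$. Define $\sigma(\gamma)\in\GG$ by:
\[
\sigma(\gamma)\cdot\zeta(x)=\zeta(y)\cdot(\varphi(\gamma),1),\qquad\gamma:x\to y.
\]
This is a smooth morphism by principality. It is a section since $\varphi$ is faithful, and $\sigma^*\Omega=0$ by \eqref{bimult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}: from d) to b)]
The map $\Phi(\sigma(\gamma)\lambda)=(\gamma,\lambda)$ is an isomorphism between the pull-backs of $\G$ and $\sH$ to $\Delta_X$, and it preserves the forms by \eqref{mult}. We check that the usual bibundle of such an isomorphism makes sense with corners. Put:
\[
P=\{(g,x,h)\in\G\times\Delta_X\times\sH\mid s(g)=\iota(x)=t(h)\}/\sim,
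\]
where $(gk,x,h)\sim(g,y,\Phi(k)h)$ for $k:x\to y$ in $\GG$. The groupoids act by multiplication, along $\alpha_1=t(g)$ and $\alpha_2=s(h)$.

By transversality, $\Delta$ is covered by opens $V$ that carry smooth families $x_v\in\Delta_X$, $g_v:\iota(x_v)\to v$ in $\G$ and $h_v:v\to\iota(x_v)$ in $\sH$, for $v\in V$. Then $(v,h)\mapsto[g_v,x_v,h]$ parametrizes $\alpha_1^{-1}(V)$ by $V\times_M\sH$, and $(g,v)\mapsto[g,x_v,h_v]$ parametrizes $\alpha_2^{-1}(V)$ by $\G\times_MV$. Any two of these parametrizations differ by a smooth family $k$, of the form $g_v^{-1}g$ or $\Phi^{-1}(h_vh^{-1})$. So they make $P$ a manifold with corners, and by multiplicativity the closed forms $g^*\Omega+h^*\Omega_{\sH}$ agree on overlaps. The first parametrization shows that the $\sH\vert_\Delta$-action is principal and Hamiltonian, and the second shows this for $\G\vert_\Delta$.
\end{proof}

\subsubsection{The degree two class}
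We recall the definition of $\mathrm c_2$ from \cite[\S3.3.4]{Mol}. Fix a transversal $\Sigma$ that meets every orbit in $\Delta$, and let $\Delta_\Sigma$ be the pre-image of $\Delta$. Fix a basis $\sU$ of $\Delta_\Sigma$ on whose members $\sL$ has no higher cohomology. Opens that are convex in an adapted chart qualify: on these, $f\mapsto\exp(\dd f)$ presents $\sL$ as the quotient of the fine sheaf $C^\infty$ by a constant sheaf.

Let $\EE$ be the category with objects $\sU$, in which an arrow $b:V\to V'$ is a bisection of $\B_\Sigma$ over $V$ that carries $V$ into $V'$ and has a Lagrangian lift $\widetilde b:V\to\G_\Sigma$. Locally every bisection has such a lift, as in the proof of Lemma \ref{lift}. Choose a lift for each arrow of $\EE$. Then:
\[
\widetilde b_1\,\widetilde b_2=\widetilde{b_1b_2}\;c(b_1,b_2)
\]
defines a $2$-cocycle $c$ on $\EE$ with values in $\sL$. The cohomology of $\EE$ with values in $\sL$ is canonically isomorphic to $H^\bullet(\B\vert_\Delta,\sL)$ \cite[\S7]{Moe}, and $\mathrm c_2$ is by definition the class of $c$. It does not depend on $\sU$, as one sees from the union of two bases. Changing the lifts changes $c$ by an arbitrary coboundary. So $\mathrm c_2=0$ if and only if the lifts can be chosen to be multiplicative.

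\begin{proof}[Proof of Theorem \ref{T4}: from a) to c)]
Cover $\Delta_\Sigma$ by countably many adapted charts $U_i\subset\Sigma$ over which $S$ is trivialized, and let $\sigma$ be the resulting splitting over $\bigsqcup_iU_i$. Let $\sU$ consist of the opens of $\Delta_\Sigma$ that are convex subsets of some $U_i$, and select one such $i$ for each of them. Each arrow $b$ of $\EE$ thereby becomes a bisection of $\BB$, compatibly with composition. The lifts $\widetilde b=\sigma\circ b$ are multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}: from c) to d)]
Choose multiplicative lifts, and an atlas of charts $U_i\subset\Sigma$ such that $U_i\cap\Delta_\Sigma$ lies in some $V_i\in\sU$. Let $\gamma\in\BB$ go from $x\in U_i$ to $y\in U_j$. For small $W\in\sU$ around $x$, there is an arrow $b:W\to V_j$ with $b(x)=\gamma$, and there is the inclusion $\nu:W\to V_i$, given by the unit bisection. Put:
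\[
\sigma(\gamma)=\widetilde b(x)\,\widetilde\nu(x)^{-1}.
\]
Shrinking $W$ multiplies $\widetilde b$ and $\widetilde\nu$ on the right by the same factor, and any two choices of $b$ agree near $x$. So $\sigma$ is well-defined. The same formula holds for arrows near $\gamma$, so $\sigma$ is a smooth section with $\sigma^*\Omega=0$.

Finally, let $\gamma'$ start at $y\in U_j$, with $\sigma(\gamma')$ computed from $(b',\nu')$ on $W'$. Shrink $W$ so that $b=\nu'b_0$ for an arrow $b_0:W\to W'$. Then $\sigma(\gamma'\gamma)$ is computed from $(b'b_0,\nu)$, and:
\[
\sigma(\gamma')\sigma(\gamma)=\widetilde{b'}(y)\,\widetilde{\nu'}(y)^{-1}\;\widetilde{\nu'}(y)\,\widetilde b_0(x)\,\widetilde\nu(x)^{-1}=\sigma(\gamma'\gamma).\qedhere
\]
\end{proof}

\section{The ext-invariant and the remaining structure theorems}
In this last part we read off the ext-invariant from the splitting, and show that it detects when two spaces are isomorphic near an orbit.

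\subsection{The ext-invariant as a restriction of the splitting}\label{extsec}
The class $e(S)_m$ at $m\in\Delta$ is defined as follows \cite[\S\S1.1.5 and 4.1.2]{Mol}. For $p\in J^{-1}(m)$, the stabilizer $\G_p$ acts on the symplectic normal space $\ker(\dd J_p)/T_p(\sT_m\cdot p)$. Identify this space symplectically with $\C^r$ so that the stabilizer of $p$ in $\sT_m$ acts diagonally. Then $e(S)_m$ is the $\sT_m$-conjugacy class of the splitting of $\G_m\to\B_m$ whose image consists of the elements of $\G_p$ that act by permutation matrices.

\begin{lemma}\label{extlem}
Let $\sigma$ be the splitting of a trivialization of $S$ over $X$, and let $x\in\Delta_X$. Then $e(S)_{\iota(x)}$ is well-defined and is the class of $\sigma\vert_{\BB_x}$.
\end{lemma}
\begin{proof}
The space $\ker(\dd J_p)$ is the same for $S$ and $S_X$, so we compute in $Z_X$, at $p=\eps(x)$. In the notation of \eqref{monomial}, the normal space has the coordinates $z_1,\dots,z_r$, and the stabilizer is $\sigma(\BB_x)\cdot\T^r$. On $\ker(\dd\mu_p)$ the element $\sigma(\gamma)$ acts by the differential of $\widehat f_\gamma$. This permutes $z_1,\dots,z_r$, by \eqref{monomial}, since $\theta_j(p)=0$ for $j>r$. So $\sigma(\gamma)\lambda$ acts by a permutation matrix exactly when $\lambda=1$. Any other choice of $p$, or of the identification with $\C^r$, differs from this one by an element of $\TT_x$ and a reordering of the coordinates.
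\end{proof}

\begin{lemma}\label{avg}
Two Lagrangian splittings $\sigma,\sigma'$ over $X$ have $\TT_x$-conjugate restrictions to $\BB_x$ if and only if \eqref{conj} has a Lagrangian solution $a$ on an invariant neighbourhood of $x$ in $\Delta_X$.
\end{lemma}
\begin{proof}
Given $a$, the element $a(x)$ conjugates the restrictions. Conversely, suppose that they are conjugate. Put $\Gamma=\BB_x$, a finite group, and let $Q$ be the torsor of $\tau=(\sigma')^{-1}\sigma$. The germs of $\tau$ at the points of $\Gamma$ define a class in $H^1(\Gamma,\sL_x)$ whose image in $H^1(\Gamma,\TT_x)$ is zero. Evaluation $\sL_x\to\TT_x$ is onto, and its kernel $N$ is the real vector space of germs of closed $1$-forms that vanish at $x$. Averaging gives $H^1(\Gamma,N)=0$, so the class itself is zero. In other words, $\Gamma$ fixes a point of the stalk $Q_x$.

As $\B_X$ is proper and \'etale, $x$ has arbitrarily small neighbourhoods $V$ with $\B_X\vert_V\cong\Gamma\ltimes V$ \cite[Proposition 5.30]{MM1}. So the fixed germ is that of an invariant section of $Q$ over some $V\cap\Delta_X$. This section extends by invariance to the saturation, where it gives the required solution.
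\end{proof}

\subsection{Proof of the second and third structure theorems}
\begin{proof}[Proof of Theorems \ref{T5} and \ref{T6}]
Let $\pi_*$ be the functor from $\B\vert_\Delta$-sheaves to sheaves on $\underline\Delta$ that takes invariant sections. The exact sequence in low degrees of its Leray spectral sequence \cite{Gr} begins with:
\[
0\to H^1(\underline\Delta,\underline\sL)\to H^1(\B\vert_\Delta,\sL)\to(R^1\pi_*\sL)(\underline\Delta).
\]
It identifies $H^1(\underline\Delta,\underline\sL)$ with the subgroup of classes that vanish on an invariant neighbourhood of each point. So, by Lemmas \ref{extlem} and \ref{avg}:
\[
e(S')=e(S)\quad\Longleftrightarrow\quad\delta(S',S)\in H^1(\underline\Delta,\underline\sL).
\]
Thus the fibers of $e$ are the orbits of this subgroup in the torsor $\sM(\Delta)$, and the image of $e$ is a torsor over the quotient group. Both actions are natural because that of Theorem \ref{T3} is: $\underline P_*$ respects the exact sequence, and the isomorphism $\Phi$ in the proof of naturality carries $e(S)$ to $e(P_*S)$, by Lemma \ref{extlem}.
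\end{proof}

\begin{rem}
In \cite[\S4.1.3]{Mol} the family $e(S)$ is regarded as a section of the ext-sheaf, which means that it is $\B$-invariant and flat. Both properties follow from the above. Invariance is clear from Lemma \ref{extlem}, as $\sigma$ is a morphism. Flatness is tested in a local Morita equivalence with a cotangent groupoid $K\ltimes\mathfrak k^*$, with $K$ compact and $\mathfrak k$ abelian, as given by the linearization theorem \cite{Zu,CFM}. It asks that the classes at points near $0\in\mathfrak k^*$ be restrictions of the class at $0$. This is Lemma \ref{avg}, applied on a small chart in $\mathfrak k^*$ to $\sigma$ and the Lagrangian splitting that agrees with it at $0$ and has locally constant $K$-component.
\end{rem}

\end{document}
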